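\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\CAT}{\operatorname{CAT}(0)}
\title{The Word Problem for $C(3)$ Monoids\\ and the Medianity of Braid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of the word problem for monoids satisfying Remmers's small overlap condition $C(3)$. The problem is $\PSPACE$-complete for a fixed presentation, but it is solvable in cubic time whenever the monoid is left or right cancellative. In the latter case every congruence class is a median graph, provided that each relation word has a single partner. We deduce that braid graphs are median in all Coxeter systems, and we show that they are covering graphs of distributive lattices.
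\end{abstract}

\section{Introduction}\label{sec:intro}
A finite monoid presentation consists of a finite alphabet and finitely many relations $R=R'$ between distinct words. The sides of the relations are the \emph{relation words}. Write $u\sim v$ if the words $u$ and $v$ represent the same element; the \emph{word problem} is to decide this. A \emph{piece} is a word that is a factor of two distinct relation words, or that occurs at two different positions of one relation word. The empty word counts as a piece. The presentation satisfies $C(m)$ if no relation word is a product of fewer than $m$ pieces. Remmers \cite{RemmersThesis,Remmers} introduced these small overlap conditions as a counterpart of small cancellation in groups; Higgins \cite{Higgins} gives an account.

Remmers proved that under $C(3)$ equivalent words have comparable lengths. An exhaustive search therefore solves the word problem in exponential time, or in polynomial space. Under $C(4)$, Kambites \cite{KambitesI,KambitesII} solved it in linear time and proved that the monoid is rational, and Mitchell and Tsalakou \cite{MitchellTsalakou} gave an explicit algorithm for normal forms. Kambites first worked with a definition that forbids a relation word to be repeated. He later extended his results to Remmers's definition \cite{KambitesNote}, which is the one given above. The $C(4)$ methods use the fact that the middle of a relation word is never a piece, and this fails under $C(3)$. When the sides of every relation differ in both their first and their last letters, there are also methods based on embeddings into groups; see Kashintsev \cite{Kashintsev} and Guba \cite{Guba}. For $C(3)$ in general, we know of no earlier polynomial algorithm and no earlier hardness result.

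\begin{problem}\label{prob:main}
What is the complexity of the word problem for finite $C(3)$ presentations? In particular, is it always solvable in polynomial time?
\end{problem}

Two distinct relation words are \emph{partners} if they are joined by a chain of defining relations. A \emph{flip} replaces an occurrence of a relation word by one of its partners, and a \emph{derivation} is a finite sequence of flips. The \emph{flip graph} of a word $u$ has the words equivalent to $u$ as vertices and the flips as edges. The \emph{Dehn function} sends $n$ to the largest number of applications of relations needed to join equivalent words of total length at most $n$. Counting flips instead changes it by at most a constant factor.

We answer Problem~\ref{prob:main} as follows.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] There is a finite $C(3)$ presentation whose word problem is $\PSPACE$-complete and whose Dehn function is exponential.
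\item[(ii)] Suppose that a finite $C(3)$ presentation defines a left cancellative or a right cancellative monoid. Then equivalent words $u,v$ are joined by at most $|u|(|u|+1)/2$ flips. The word problem can be solved, and a shortest derivation found, in time $O(n^3)$ for words of total length $n$. The running time remains polynomial when the presentation is part of the input.
\end{enumerate}
\end{theorem}

The method comes from Wang and Kang's proof \cite{WangKang} of the Tratnik--Ye conjecture on facial flips of perfect matchings. They observe that, between two flips of one face, all neighbouring faces are flipped with the same parity. Starting from a face that is never flipped, they then select a shortest suitable interval of a closed walk and cancel its two ends. A word has no faces, but we show that the flips of any derivation fall into linearly ordered columns, and that a column can reach a new relation only after both of its neighbours have moved. If the monoid is left cancellative, the left end of the word serves as the unflipped face, and the shortest interval argument gives (ii). Without cancellativity, a column can move while leaving a neighbour's relation word in place. This allows us to simulate Wrochna's reconfiguration problem for walks \cite{Wrochna} and obtain (i).

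The same cancellation describes the congruence classes. A connected graph is \emph{median} if, for any three vertices, exactly one vertex lies on a shortest path between each two of them. Call a presentation \emph{paired} if every relation word has exactly one partner.

\begin{theorem}\label{thm:median}
If a paired finite $C(3)$ presentation defines a left or right cancellative monoid, then all its flip graphs are median.
\end{theorem}

This applies to a second problem. Let $(W,S)$ be a Coxeter system, and let $m(s,t)$ be the order of $st$. A \emph{braid move} replaces a factor $sts\cdots$ of length $m(s,t)$ by $tst\cdots$, where $3\le m(s,t)<\infty$. The \emph{braid graph} of a reduced expression is formed by the expressions reachable from it by braid moves, with these moves as edges. Commutations are excluded; when they are allowed at no cost, Marc \cite{Marc} has shown that distances are NP-hard to compute. For simply-laced systems whose Coxeter graph has no triangle, Awik, Breland, Cadman, and Ernst \cite{Awik} proved that braid graphs are partial cubes, and Barnes, Breland, Ernst, and Perry \cite{Barnes} proved that they are median. We remove both hypotheses and strengthen the conclusion.

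\begin{theorem}\label{thm:braid}
In every Coxeter system, every braid graph is median and is the covering graph of a finite distributive lattice.
\end{theorem}

One case of the word problem is not decided here. The presentation in Theorem~\ref{thm:main}(i) is not paired, and we do not determine the complexity for paired presentations that cancel on neither side.

Section~\ref{sec:columns} constructs the columns, and Section~\ref{sec:cancel} carries out the cancellation. Section~\ref{sec:wp} proves Theorem~\ref{thm:main}. Section~\ref{sec:median} proves Theorems~\ref{thm:median} and~\ref{thm:braid} and shows that the former needs its cancellativity hypothesis.

\section{Overlaps and columns}\label{sec:columns}
Fix a finite $C(3)$ presentation, and let $\delta\ge1$ bound the lengths of its relation words. Factors of pieces are pieces, and no relation word is a piece. In particular, no relation word is a proper factor of another. Following \cite{KambitesI}, write each relation word as $XYZ$, where $X$ is its longest prefix that is a piece and $Z$ is its longest suffix that is a piece. By $C(3)$ these two factors neither overlap nor abut, so the \emph{core} $Y$ is nonempty. Neither $X$ followed by the first letter of $Y$, nor the last letter of $Y$ followed by $Z$, is a piece.

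We follow individual letters through a derivation. A flip deletes the letters of an occurrence, called its \emph{top}, and inserts new letters, called its \emph{bottom}. All other letters persist. The letters of the initial word are \emph{original}. Since bottoms are nonempty, original letters that are adjacent at some time were adjacent initially. At any time, the \emph{remnant} of a bottom is the set of its letters that are still present. A part of a bottom is \emph{intact} if all its letters are present.

Suppose that the remnant $J$ of a bottom spelling $R'$ is an interval of the current word, and let $I$ be an occurrence of a relation word $R$ that meets $J$. We call $I$ \emph{aligned} with $J$ if $R=R'$ and each letter of $I\cap J$ has the same position in $I$ as it had in the bottom. By the definition of a piece,
\begin{equation}\label{eq:aligned}
 \text{either $I$ is aligned with $J$ and contains $J$, or $I\cap J$ spells a piece.}
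\end{equation}

\begin{lemma}\label{lem:end}
Suppose that $J$ contains its core and that its suffix $Z$ is intact. If $I$ contains both the last letter of $J$ and the letter following it, then $I$ begins inside $Z$. The mirror statement holds for $X$.
\end{lemma}
\begin{proof}
Otherwise $I\cap J$ contains $Z$ and the last letter of the core, so it is not a piece. Then $I$ is aligned with $J$ and ends where $J$ ends, a contradiction.
\end{proof}

The next lemma supplies the objects that will play the role of faces. The remnant, the core, and the parts $X,Z$ of a column always refer to the bottom of its most recent flip.

\begin{lemma}\label{lem:columns}
The flips of any derivation can be partitioned into \emph{columns} so that the following statements hold at all times for the columns used so far.
\begin{enumerate}
\item[(a)] The remnant of each column is an interval containing its core. Every letter outside these remnants is original.
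\item[(b)] If the part $X$ of a column is not intact, then its remnant is immediately preceded by the remnant of a column whose part $Z$ is intact. The mirror statement also holds.
\item[(c)] The top of the first flip of a column contains an original letter and meets no core. The top of each later flip contains the remnant of its column and meets no other core. It is aligned with that remnant if $X$ or $Z$ is intact.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction along the derivation. Assume (a) and (b), and let $I$ be the top of the next flip.

Suppose first that $I$ meets no core. The nonoriginal letters between two consecutive cores form a prefix of some $Z$ and a suffix of some $X$, each of which is a piece. At the two ends of the word there is just one such part. By $C(3)$, the top $I$ must therefore contain an original letter. We let this flip start a new column.

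Suppose next that $I$ meets the core of a column with remnant $J$. Let $I^-$ and $I^+$ be the parts of $I$ to the left and to the right of $J$; see Figure~\ref{fig:top}. If $I^-$ is nonempty, the mirror form of Lemma~\ref{lem:end} shows that $X$ is not intact. By (b), $J$ is immediately preceded by a remnant whose suffix $Z'$ is intact. Lemma~\ref{lem:end} gives $I^-\subseteq Z'$, so $I^-$ is a piece and meets no core. The same reasoning applies to $I^+$. If $I$ is aligned with $J$, it contains $J$. If not, $I\cap J$ is a piece by \eqref{eq:aligned}, and $C(3)$ forces both $I^-$ and $I^+$ to be nonempty. Then $I$ again contains $J$, and neither $X$ nor $Z$ is intact. We assign the flip to the column of $J$. This proves (c).

After the flip, the new bottom is intact and no letter of an earlier bottom of its column survives. Any other remnant loses at most a prefix lying in its part $X$ or a suffix lying in its part $Z$. Thus (a) persists.

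For (b), consider a remnant $J_1$ whose part $X$ is not intact after the flip. If the flip deleted letters of that part, then $J_1$ is now immediately preceded by the new bottom. Otherwise, $J_1$ was already immediately preceded by a remnant $J_0$ with intact suffix. If the flip belongs to the column of $J_0$, then it is aligned with $J_0$, and the new bottom immediately precedes $J_1$. If it belongs to a third column, it meets neither of the two cores. It cannot lie between them, since there is no original letter there. It therefore leaves the letters between them unchanged. The mirror case is the same.
\end{proof}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[font=\small]
\fill[gray!20] (0,0) rectangle (1.2,0.6);
\fill[gray!20] (3.8,0) rectangle (5,0.6);
\fill[gray!20] (7.6,0) rectangle (8.8,0.6);
\draw (0,0) rectangle (8.8,0.6);
\foreach \a in {1.2,3,3.8,5,5.8,7.6}{\draw (\a,0)--(\a,0.6);}
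\node at (0.6,0.3) {$Y'$}; \node at (2.1,0.3) {$Z'$};
\node at (4.4,0.3) {$Y$};
\node at (6.7,0.3) {$X''$}; \node at (8.2,0.3) {$Y''$};
\draw[|-|] (2,0.85)--node[above]{$I^-$}(3,0.85);
\draw (3,0.85)--node[above]{$J$}(5.8,0.85);
\draw[|-|] (5.8,0.85)--node[above]{$I^+$}(6.8,0.85);
\end{tikzpicture}
\caption{A top that meets the core $Y$ without being aligned. It consists of three pieces, and both neighbouring columns have flipped since $Y$ was written. Cores are shaded.}\label{fig:top}
\end{figure}

Flips preserve the order of the cores. We number all the columns of the completed derivation $1,\dots,k$ from left to right. The length bound below recovers Remmers's theorem.

\begin{corollary}\label{cor:neighbours}
In a derivation starting at $u$, we have $k\le|u|$, and every word has length at most $\delta|u|$. A flip outside column $i$ can delete a letter from the remnant of column $i$ only in two ways: the flip is in column $i-1$ and the letter is in $X$, or the flip is in column $i+1$ and the letter is in $Z$.
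\end{corollary}
\begin{proof}
Each column consumes an original letter when it starts, and it contributes at most $\delta$ letters at any time. This gives the two bounds. If a flip of column $j\ne i$ deletes a letter from the remnant of column $i$, the two remnants are adjacent afterwards. No core and no original letter lies between their cores. By Lemma~\ref{lem:columns}(c), no column can start there later, so $|i-j|=1$. The rest follows because the top avoids the core of column $i$.
\end{proof}

\section{Cancellation in derivations}\label{sec:cancel}
Throughout this section we assume the condition
\begin{equation}\tag{L}\label{eq:L}
 \text{partners begin with different letters.}
\end{equation}
Left cancellativity implies \eqref{eq:L}. Indeed, if $aR_1$ and $aR_2$ are partners, then $R_1$ contains no relation word. Hence $R_1\not\sim R_2$, although $aR_1\sim aR_2$.

We use two operations on derivations. Two consecutive flips can be \emph{interchanged} if the top of the second is disjoint from the bottom of the first. They can be \emph{merged} if the top of the second is exactly the bottom of the first: the steps $R\to R'\to R''$ become one flip, or no flip if $R''=R$. Both operations preserve the initial and final words.

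Call a derivation \emph{reduced} if no top consists precisely of the letters of an earlier bottom. If a derivation is not reduced, the earlier flip can be interchanged with all the intervening flips and then merged. Thus these operations turn every derivation into a reduced one, and shortest derivations are reduced.

The following proof adapts the shortest interval argument of \cite[Proposition~3.1]{WangKang}.

\begin{proposition}\label{prop:interleave}
In a reduced derivation, there is a flip of column $i-1$ between any two flips of column $i$. In particular, column $i$ has at most $i$ flips.
\end{proposition}
\begin{proof}
Suppose that $f,f'$ are successive flips of a column $i$ with no flip of column $i-1$ between them. For $i=1$ the last condition is automatic. Among all such pairs, in all columns, choose one with the fewest flips between $f$ and $f'$.

Let $XYZ$ be the bottom of $f$. By Corollary~\ref{cor:neighbours}, $X$ is still intact when $f'$ occurs. By Lemma~\ref{lem:columns}(c), the top of $f'$ spells $XYZ$ and begins at the first letter of the bottom of $f$.

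Since the derivation is reduced, some flip between $f$ and $f'$ deletes a letter of that bottom. The first such flip $g$ is in column $i+1$, and its top begins inside $Z$. Say it begins at position $p$, counted from the start of the bottom of $f$. By \eqref{eq:L}, the flip $g$ changes the symbol at position $p$.

The letters at positions $1,\dots,p-1$ belong to the remnant of column $i$. The letter at position $p$ is the first letter of the bottom of $g$, so it is not in the suffix part of that bottom. By Corollary~\ref{cor:neighbours}, these $p$ letters can be deleted only by columns $i-1$, $i$, and $i+1$. The flip $f'$ requires the old symbol at position $p$. Hence column $i+1$ has another flip before $f'$; let $g'$ be the first one after $g$.

There is no flip of column $i$ between $g$ and $g'$, and they are closer together than $f$ and $f'$. This contradicts our choice. It follows that column $1$ has at most one flip, and that every other column has at most one more flip than its left neighbour.
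\end{proof}

\begin{corollary}\label{cor:first}
Consider a nonempty reduced derivation from $u$ to $v$. The top of the unique flip of column $1$ begins with an original letter, say at position $p$ of $u$. The words $u,v$ agree before position $p$ and differ at position $p$, and $v_p$ is the first symbol of the bottom of this flip. In particular, a reduced derivation from a word to itself is empty.
\end{corollary}
\begin{proof}
When this flip occurs, its top lies to the left of all cores and contains an original letter. By Lemma~\ref{lem:columns}(a), the first letter of the top and all letters before it are original. They form a prefix of $u$. The flip changes the symbol at position $p$ by \eqref{eq:L}. All later flips take place to the right of the core of column $1$, so they do not affect the first $p$ letters.
\end{proof}

If $au\sim av$, this proof shows that a reduced derivation between them never touches the first letter, and hence $u\sim v$. Thus, for $C(3)$ presentations, \eqref{eq:L} is equivalent to left cancellativity.

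\section{The complexity of the word problem}\label{sec:wp}
We start with the algorithm, still assuming \eqref{eq:L}. Its left-to-right recursion is in the spirit of the procedures of Adian \cite{Adian} and Kambites \cite{KambitesI}. Given a word $u$, a position $p$, and a symbol $a\ne u_p$, define $\operatorname{Next}(p,a)$ as follows.
\begin{enumerate}
\item Find a relation word $R=XYZ$ such that $XY$ occurs in $u$ starting at position $p$. Find the partner $R'$ of $R$ that begins with $a$.
\item If $R$ occurs starting at position $p$, return the flip $R\to R'$ of that occurrence.
\item Otherwise, let $q>p$ be the first position at which $u$ disagrees with a copy of $R$ placed at $p$. Let $b$ be the symbol of that copy at $q$, and return $\operatorname{Next}(q,b)$.
\end{enumerate}
The procedure fails if a required word or position does not exist. There is at most one candidate for $R$. For two candidates, the shorter of their words $XY$ would be a common prefix that is not a piece. By \eqref{eq:L}, there is also at most one candidate for $R'$.

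\begin{lemma}\label{lem:next}
Let $u\sim v$ be distinct words, and let $p$ be the first position at which they differ. Then $\operatorname{Next}(p,v_p)$ returns the first flip of a shortest derivation from $u$ to $v$.
\end{lemma}
\begin{proof}
Fix a shortest derivation $D$. It is reduced, so $p$ exists by Corollary~\ref{cor:first}. We show that every call $\operatorname{Next}(p,a)$ in the recursion has the following property: some flip $f$ of $D$ is the first in its column, its top begins with the original letter at position $p$, and its bottom begins with $a$. Corollary~\ref{cor:first} gives this for the initial call.

Suppose that it holds for $(p,a)$. Let $f$ lie in column $i$ and have top spelling $R=XYZ$. This top meets no core. It therefore consists of original letters $u_p\cdots u_{q-1}$, followed by a possibly empty part of the prefix piece of the next remnant. The latter part is a piece and a suffix of $R$, so it lies within $Z$. Thus $XY$ occurs in $u$ at $p$, and Step~1 finds the top and the bottom of $f$.

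If the whole top is original, Step~2 returns $f$. Interchanges move $f$ to the front of $D$, as required.

Otherwise, the next remnant belongs to column $i+1$, by Corollary~\ref{cor:neighbours}. Column $i$ has no flip before $f$, so Proposition~\ref{prop:interleave} shows that column $i+1$ has exactly one flip $g$ before $f$. The prefix of the bottom of $g$ is intact, and this bottom immediately follows the original letter $u_{q-1}$. Hence the top of $g$ immediately followed $u_{q-1}$ as well. That top contains an original letter and meets no core, so it cannot begin with the first letter of a remnant. It therefore begins with the original letter $u_q$.

By \eqref{eq:L}, the first symbol $b$ of the bottom of $g$ differs from $u_q$. It is also the symbol of $R$ following $u_p\cdots u_{q-1}$. Thus Step~3 calls $\operatorname{Next}(q,b)$, and $g$ verifies the property for this call. Positions increase at each call, so the recursion terminates.
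\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}(ii).}
By reversing all words if necessary, assume that the monoid is left cancellative. Put $N=|u|(|u|+1)/2$. Corollary~\ref{cor:neighbours} and Proposition~\ref{prop:interleave} show that a shortest derivation from $u$ has at most $N$ flips.

Repeatedly apply to the current word the flip given by Lemma~\ref{lem:next}. Accept if $v$ is reached. Reject if the procedure fails, or if $N$ flips have been made without reaching $v$. All flips made are legal, so acceptance is correct. If $u\sim v$, every flip lowers the distance to $v$ by one, and the algorithm produces a shortest derivation.

The current word has length at most $\delta|u|$. For a fixed presentation, each round therefore takes time $O(n)$, and the total is $O(n^3)$. Partners and the factorizations $XYZ$ can be computed from the presentation in polynomial time, which proves the last assertion.\hfill$\square$

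\medskip
We now drop \eqref{eq:L}. In a finite digraph $H$, with loops allowed, a \emph{change} of a walk replaces one entry so that the result is again a walk. Wrochna \cite{Wrochna} proved that there is a finite digraph $H_0$ for which it is $\PSPACE$-complete to decide whether two given walks of equal length are joined by a sequence of changes.

Associate a presentation $P(H)$ with $H$. Its generators are $e_{ab}$ for each arc $ab$, and $p_{ac}$ for each ordered pair of vertices. For each walk $a,s,c$, put
\[
 r(a,s,c)=e_{as}\,p_{ac}\,e_{sc}.
\]
The relations are $r(a,s,c)=r(a',s,c')$, for all pairs of distinct words with the same middle vertex $s$. Any two consecutive letters of $r(a,s,c)$ determine $a,s,c$ and their own position. Hence pieces have length at most one, and $P(H)$ satisfies $C(3)$.

Encode a walk $x=x_0\cdots x_{n+1}$ by
\[
 E(x)=e_{x_0x_1}\,p_{x_0x_2}\,e_{x_1x_2}\,p_{x_1x_3}\cdots p_{x_{n-1}x_{n+1}}\,e_{x_nx_{n+1}}.
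\]
In a word of this alternating shape, \emph{window} $i$ consists of the $i$th $p$-letter and its two neighbours. Window $i$ of $E(x)$ spells $r(x_{i-1},x_i,x_{i+1})$. Every flip takes place in a window and preserves the shape.

\begin{lemma}\label{lem:simulation}
Let $x,y$ be walks that agree at positions $0,1,n,n+1$. Then $E(x)\sim E(y)$ if and only if $x_1\cdots x_n$ can be turned into $y_1\cdots y_n$ by changes at positions $2,\dots,n-1$. If $t$ flips join $E(x)$ to $E(y)$, then at most $t+n$ changes are needed.
\end{lemma}
\begin{proof}
To simulate a change of $x_i$ to $s$, flip window $i-1$ to $r(x_{i-2},x_{i-1},s)$ and window $i+1$ to $r(s,x_{i+1},x_{i+2})$. These windows are disjoint. The letter $p_{x_{i-1}x_{i+1}}$ between them does not involve $x_i$, so the result encodes the new walk.

For the converse, follow a derivation from $E(x)$ to $E(y)$, and maintain vertices $z_1,\dots,z_n$. Initially $z_i=x_i$. When window $i$ is flipped and has middle vertex $s$, set $z_i=s$. We claim that the following conditions are preserved.
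\begin{itemize}
\item The sequence $z_1\cdots z_n$ is a walk.
\item The first letter has second index $z_1$, and the last letter has first index $z_n$.
\item If $e_{ab}$ is the letter shared by windows $i$ and $i+1$, then $a=z_i$ or $b=z_{i+1}$.
\end{itemize}
Suppose that window $i$ spells $r(a,s,c)$ and is flipped. If $s\ne z_i$, the second condition gives $1<i<n$. The third then gives $a=z_{i-1}$ and $c=z_{i+1}$. Thus replacing $z_i$ by $s$ is a change at an interior position. Whether or not $z_i$ changes, both end letters of the window carry $s=z_i$ in the required index after the flip. This proves the claim.

In the final word, window $i$ spells $r(y_{i-1},y_i,y_{i+1})$. For $i=1,\dots,n$ in turn, apply the same argument with the window replaced by itself. This takes $z$ to $y_1\cdots y_n$ in at most $n$ further changes.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}(i).}
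For any finite $C(3)$ presentation, Corollary~\ref{cor:neighbours} lets us guess a derivation in linear space. By Savitch's theorem the word problem is in $\PSPACE$. The classes have at most exponential size, so the Dehn function is at most exponential.

Let $H_1$ have vertex set $\mathbb Z/7\mathbb Z$, with an arc $ab$ whenever $a-2b\in\{0,1,2\}$. Form $H$ from the disjoint union of $H_0$ and $H_1$ by adding vertices $\alpha_0,\alpha_1,\omega_1,\omega_0$. Add the arcs $\alpha_0\alpha_1$ and $\omega_1\omega_0$, an arc from $\alpha_1$ to each vertex of $H_0\cup H_1$, and an arc from each vertex of $H_0$ to $\omega_1$. We use the presentation $P(H)$.

The interiors of the walks from $\alpha_1$ to $\omega_1$ are exactly the walks of $H_0$. By Lemma~\ref{lem:simulation}, two walks $s,s'$ of $H_0$ are joined by changes if and only if
\[
 E(\alpha_0\alpha_1\,s\,\omega_1\omega_0)\sim E(\alpha_0\alpha_1\,s'\,\omega_1\omega_0).
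\]
Wrochna's theorem gives $\PSPACE$-hardness.

For the Dehn function, consider walks $c_0\cdots c_k$ of $H_1$ with $c_k=0$ held fixed. They correspond bijectively to digit vectors $d\in\{0,1,2\}^k$, where $d_i\equiv c_{i-1}-2c_i$. Put $\Phi=\sum_i2^{i-1}d_i$. A change of $c_0$ alters $\Phi$ by at most $2$. Suppose that a change of $c_i$, with $0<i<k$, adds $\eta$ to $d_i$ and $\theta$ to $d_{i+1}$. Then $\eta+2\theta\equiv0\pmod 7$ and $|\eta+2\theta|\le6$. Hence $\eta=-2\theta$, and $\Phi$ is unchanged.

Raising $d_1$ by one and carrying from a digit $2$ are both changes, whenever the digits stay in range. Binary counting therefore joins $(0,\dots,0)$ to $(0,\dots,0,1)$. Any sequence joining them has at least $2^{k-2}$ changes, since $\Phi$ rises by $2^{k-1}$. Encode the two corresponding walks $\alpha_0\alpha_1c_0\cdots c_k0$. Changes that fix $\alpha_1$ and $c_k$ keep the entries between them in $H_1$. By Lemma~\ref{lem:simulation}, we obtain equivalent words of length $2k+5$ that require at least $2^{k-2}-k-2$ flips.\hfill$\square$

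\section{Median classes and braid graphs}\label{sec:median}
We use the Squier complex of a presentation, whose role for diagram groups was developed by Guba and Sapir \cite{GubaSapir} and whose nonpositive curvature is due to Farley \cite{Farley}. We also use three standard facts. A finite simply connected cube complex with flag links is $\CAT$ \cite[Theorems~II.5.20 and II.4.1]{BridsonHaefliger}. Its one-skeleton is then median \cite[Theorem~6.1]{Chepoi}. Finally, its edges fall into \emph{hyperplanes}, the classes generated by being opposite in a square. Each hyperplane separates the graph into two sides, and a path is shortest exactly when it crosses no hyperplane twice \cite{Sageev}.

\medskip
\noindent\emph{Proof of Theorem~\ref{thm:median}.}
By symmetry assume \eqref{eq:L}, and fix a flip graph $G$. It is finite by Corollary~\ref{cor:neighbours}. A flip is determined by its two words: it begins at their first difference, and at most one relation word begins there.

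For each word of $G$ and each set of pairwise disjoint occurrences of relation words in it, attach the cube obtained by flipping subsets of these occurrences. Different subsets give different words, as one sees at the leftmost occurrence on which they disagree. The resulting cube complex has one-skeleton $G$. The link of a word has the occurrences as vertices and the pairwise disjoint sets as simplices, so it is flag.

An interchange moves a derivation across a square. Since the presentation is paired, a merge deletes a backtrack. These operations turn a closed derivation into a reduced one, which is empty by Corollary~\ref{cor:first}. The complex is thus simply connected, and $G$ is median.\hfill$\square$

\medskip
For braid graphs, simple connectedness can also be extracted from Tits's description of the cycles among reduced expressions \cite{Tits}. We derive it from Theorem~\ref{thm:median} by a change of alphabet, which also gives the lattice structure.

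Fix a braid graph $G$. Record each expression $s_1\cdots s_\ell$ in it as the sequence of directed edges of its path from the identity in the Cayley graph of $W$. A braid move replaces one half of the $2m(s,t)$-gon on a coset $w\langle s,t\rangle$ by the other half. Since the expression is reduced, both halves run from the shortest to the longest element of the coset. Take the edges that occur as the alphabet, and the pairs of halves that occur as the relations. Then $G$ is a flip graph of this finite presentation.

Two consecutive edges of a half determine $\{s,t\}$, the coset, the half, and their position in it. So pieces have length at most one, while relation words have length at least three. The presentation satisfies $C(3)$ and is paired. Partners have equal lengths, different first letters, and different last letters. In particular, $G$ is median by Theorem~\ref{thm:median}.

A \emph{window} of $G$ is an interval of positions at which some word of $G$ can be flipped. Two distinct windows are \emph{linked} if they intersect. Part (c) below is the analogue of the parity propagation lemma of \cite[Lemma~2.3]{WangKang}.

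\begin{lemma}\label{lem:parity}
The windows can be numbered $1,\dots,k$ from left to right so that the following hold.
\begin{enumerate}
\item[(a)] Linked windows are consecutive and share only a common endpoint.
\item[(b)] There are functions $x_i\colon V(G)\to\mathbb F_2$ such that a flip of window $i$ changes $x_i$ and no other $x_j$.
\item[(c)] If window $i$ is linked to both $i-1$ and $i+1$, then $x_{i-1}+x_{i+1}$ has the same value $\kappa_i$ at all words where window $i$ can be flipped.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a derivation $D$ that traverses every edge of $G$, and apply Lemma~\ref{lem:columns}. An aligned flip uses the same window as the previous flip of its column. For a later flip that is not aligned, $I^-$, $J$, and $I^+$ are nonempty pieces, hence single letters. The previous bottom has then lost exactly one letter on each side of $J$, so the window is again the same. Thus each column has a single window, and its core includes every interior position of that window. No flip meets the core of another column. This proves (a).

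A closed derivation can be emptied by interchanges and deletions of backtracks. It therefore uses each window an even number of times. Let $x_i(w)$ be the parity of the number of flips of window $i$ in any derivation from a fixed word to $w$. This proves (b).

For (c), consider successive flips $f,f'$ of window $i$ in $D$. Between them, the last two letters of window $i-1$ are altered only by its own flips. Those two letters determine its relation word, so each of these flips after the first restores the previous relation word. Hence the first letter of window $i$ has the value left by $f$ exactly when window $i-1$ has been flipped an even number of times. The same holds for the last letter and window $i+1$. The interior of window $i$ is unchanged.

If the two parities differed, the top of $f'$ would agree with the bottom of $f$ in its first two letters or its last two letters, without being the same word. This is impossible, since pieces have length at most one. Thus $x_{i-1}+x_{i+1}$ is the same at $f$ and $f'$, and hence at every flip of window $i$.
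\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:braid}.}
It remains to construct the lattice. For each link between windows $i$ and $i+1$, define $c_i\in\mathbb F_2$ from left to right. Put $c_i=c_{i-1}+1+\kappa_i$ if $i$ is also linked to $i-1$, and $c_i=0$ otherwise. Give a flip of window $i$, starting at a word $w$, the value
\[
 \varphi_i(w)=
 \begin{cases}
 x_i(w)+x_{i+1}(w)+c_i&\text{if $i$ is linked to $i+1$},\\
 x_{i-1}(w)+x_i(w)+c_{i-1}+1&\text{if $i$ is linked to $i-1$},\\
 x_i(w)&\text{if $i$ is linked to neither}.
 \end{cases}
\]
By Lemma~\ref{lem:parity}(c), the first two formulas agree when both apply. Reversing a flip changes its value, so we may direct each edge in the sense in which it has value zero.

A flip of a window disjoint from window $i$ does not affect $\varphi_i$. Opposite edges of a square are therefore directed alike, and all edges of a hyperplane point to the same side. It follows that directed paths are shortest paths and that there is no directed cycle.

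If two linked windows can be flipped at the same word, their values differ. Thus any two edges leaving a word use disjoint windows and span a square whose other two edges lead to a common word. The same holds, with directions reversed, for two entering edges. Since $G$ is finite and connected, Newman's diamond lemma gives a unique source $a$ and a unique sink $b$. Every vertex lies on a directed path from $a$ to $b$.

Identify each vertex with the set of hyperplanes separating it from $a$. Then $a$ is the empty set and $b$ is the set of all hyperplanes. The median of $u,v,a$ is $u\cap v$, and the median of $u,v,b$ is $u\cup v$. These sets therefore form a distributive lattice. If $u\subseteq v$, a shortest path from $u$ to $v$ adds one hyperplane at a time. Hence the covering pairs are exactly the edges of $G$.\hfill$\square$

\medskip
We close by showing that pairing and $C(3)$ alone do not give median classes.

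\begin{example}\label{ex:noncancellative}
Consider the relations
\[
 ca=db,\qquad ae=bf,\qquad axa=aya,\qquad bxb=byb.
\]
The presentation is paired. Its nonempty pieces are $a,b,x,y$, so it satisfies $C(3)$. It cancels on neither side. The class of $caxae$ consists of the eight words in $\{ca,db\}\{x,y\}\{ae,bf\}$. The middle letter can be flipped exactly when its two neighbours are equal, so the flip graph consists of two squares joined at two pairs of opposite corners.

The shortest paths from $caxbf$ to $cayae$ and to $dbybf$ are unique, and they share only $caxbf$. This word is at distance two from both, while $cayae$ and $dbybf$ are at distance two from each other. The three words have no median.
\end{example}

\subsection*{Declaration of AI assistance}
The results and the text of this paper were produced by an AI system.

\end{document}
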